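\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ka}{{\sf K}}
\newcommand{\La}{{\sf L}}
\newcommand{\Xa}{{\sf X}}
\newcommand{\Ya}{{\sf Y}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sd}{sd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{An elementary count of Tverberg partitions\\ in the prime power case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self--contained proof of Hell's lower bound for the
number of Tverberg partitions of a continuous map into $q=p^r$ parts.
Volovikov's Lemma, the connectivity estimates and the enumeration of
graphs are all replaced by a computation with one element of the group
algebra $\F_q[(\Z_p)^r]$. No cohomology is used. For $r\geq 2$ the
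bound comes out better than Hell's, and so does the bound for
splittings of a generic necklace.
\end{abstract}

\section{Introduction}\label{sec-intro}
Let $q\geq 2$, $d\geq 1$ and $N:=(d+1)(q-1)$, and let $\sigma^N$ be the
$N$--simplex. A \emph{Tverberg partition} of a map
$f:\|\sigma^N\|\to\R^d$ is an unordered partition of the vertex set of
$\sigma^N$ into $q$ faces whose images have a common point. Tverberg
\cite{tve66} proved in 1966 that every affine map has one. The same is
true for continuous maps if $q$ is a prime \cite{bss81} or a prime
power \cite{oez87,vol96}. For all other $q$ it fails in high
dimensions, see the survey \cite{bs18}.

According to a conjecture of Sierksma, an affine map should have at
least $((q-1)!)^d$ Tverberg partitions. A bound that is exponential in
$d$ was found for primes by Vu\v{c}i\'c and \v{Z}ivaljevi\'c
\cite{vz93}, and Hell extended it to prime powers.

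\begin{thm}[\cite{hel07}]\label{thm-main}
Let $q=p^r$ with $p$ prime and $r\geq1$, and let $N=(d+1)(q-1)$. Every
continuous map $f:\|\sigma^N\|\to\R^d$ has at least
\[\frac{1}{(q-1)!}\cdot\left(\frac{q}{r+1}\right)^{\lceil N/2\rceil}\]
Tverberg partitions.
\end{thm}

Hell enumerates a family of connected $(\Z_p)^r$--invariant subgraphs of
$K_{q,q}$, bounds the connectivity of their joins, and applies
Volovikov's Lemma \cite{vol96} to each join. That lemma carries the
topological difficulty: it deals with actions that are not free, and it
is proved by equivariant cohomology. Recently M.~and
P.~V.~M.~Blagojevi\'c \cite{bb26} extended the bound for affine maps to
any number of parts. They replace the enumeration by a double count
over translates of a complex defined by difference constraints, while
their topological input is again cohomological.

Our proof needs only simplicial chains, barycentric subdivision and the
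Jordan form of a nilpotent matrix. It rests on one element $t$ of the
group algebra of $(\Z_p)^r$, taken over $\F_q$ rather than $\Z_p$. For an
action without fixed points, $t$ behaves just as ``generator minus
identity'' does for a free $\Z_p$--action, and this settles the
topology. Moreover $t$ involves only $r+1$ group elements, and this is
the $r+1$ of the theorem. With no further work the proof gives the bound
\begin{equation}\label{better}
\frac{1}{(q-1)!}\cdot\left(\frac{q}{r+1}\right)^{\lceil N/2\rceil}
\left(\frac{q}{s}\right)^{\lfloor N/2\rfloor},
\qquad\text{where } s:=\binom{p+r-1}{r}\leq q .
\end{equation}
We have $s<q$ whenever $r\geq2$. For $p=2$ the bound is
$(q/(r+1))^N/(q-1)!$, so the exponent is essentially doubled; see
Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l|l}
$q$ & $4$ & $8$ & $9$ & $16$\\ \hline
Theorem~\ref{thm-main} & $1.54$ & $11.3$ & $81$ & $6.1\cdot10^{3}$\\ \hline
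Bound (\ref{better}) & $2.37$ & $128$ & $410$ & $3.8\cdot10^{7}$\\ \hline
Sierksma (conjectured) & $6$ & $5040$ & $40320$ & $1.3\cdot10^{12}$
\end{tabular}
\caption{Exponential growth rates in $d$ (rounded)}\label{tab}
\end{table}

The ingredients have the following sources. The element $1+t$ generates
a \emph{shifted cyclic subgroup} in the sense of Dade \cite{dad78} and
Carlson \cite{car83}, and Lemma~\ref{lem-jordan} is a known fact of that
theory, of which we include a direct proof. Adem \cite{ade88} used
shifted subgroups to pass from free to non--free actions. For $r=1$,
Lemma~\ref{lem-descent} is the familiar chain version of the theorems of
Borsuk--Ulam and Dold, see Walker \cite{wal83} and Hanke, Sanyal, Schultz
and Ziegler \cite{hssz09}. The deleted join and its test map are standard
\cite{mat03}. The double count goes back to \cite{vz93}, and its form
with translates appears in \cite{bb26}. What seems to be new is the use
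of $t$ for Tverberg's problem, where it yields both the existence of
partitions and the small complex that counts them.

Section~\ref{sec-prel} fixes the notation, Section~\ref{sec-proof}
contains the proof, and Section~\ref{sec-necklace} applies it to
necklaces.

\section{Preliminaries}\label{sec-prel}
Let $G:=(\Z_p)^r$, written additively, with standard basis
$e_1,\ldots,e_r$. Let $\xi_1,\ldots,\xi_r$ be a basis of the field $\F_q$
over its prime field $\Z_p$.

\medskip
{\bf The group algebra}. We write $[g]$ for $g\in G$ regarded as an
element of $\F_q[G]$. This algebra is commutative of characteristic $p$,
and $[g]^p=[0]=1$. Hence
\begin{equation}\label{frob}
\Bigl(\sum\nolimits_g\alpha_g[g]\Bigr)^p=\Bigl(\sum\nolimits_g\alpha_g\Bigr)^p
\qquad\text{for all }\alpha_g\in\F_q .
\end{equation}
We put
\[ t:=\sum_{j=1}^r\xi_j\,([e_j]-1),\qquad
t_k:=\begin{cases}t&\text{for odd }k,\\ t^{p-1}&\text{for even }k.\end{cases}\]
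By (\ref{frob}) we have $t_kt_{k-1}=t^p=0$. For odd $k$ let
$A_k:=\{0,e_1,\ldots,e_r\}$, and for even $k$ let $A_k$ be the set of all
sums of $p-1$ elements of $A_1$, with repetitions allowed. These sets
contain $0$ and have $r+1$ resp.\ $s$ elements; in particular $s\leq q$.
The element $t_k$ is a linear combination of the $[g]$ with $g\in A_k$.

\medskip
{\bf Chains}. A \emph{$G$--complex} is a finite simplicial complex $\Xa$
on which $G$ acts by simplicial maps. We call it \emph{fixed point free}
if no non--empty simplex is mapped to itself by all of $G$. The algebra
$\F_q[G]$ acts on the spaces $C_k(\Xa)$ of oriented $k$--chains with
coefficients in $\F_q$, and it commutes with the boundary $\partial$. We
set $C_{-1}(\Xa):=\F_q$ and $\partial v:=1$ for every vertex $v$. On
$C_{-1}$ the group acts trivially, so every $t_k$ acts as zero.

We use three basic facts about chains, see \cite{mun84}. Cones satisfy
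$\partial(v*c)=c-v*\partial c$. A simplicial map induces a chain map. So
does barycentric subdivision, by $\sd v=v$ and
$\sd\tau=\hat\tau*\sd\partial\tau$, where $\hat\tau$ is the barycenter of
$\tau$.

Adapting a term from \cite{hssz09}, we call a sequence of chains
$c_k\in C_k(\Xa)$, $0\leq k\leq N$, a \emph{generalized $N$--sphere} if
\[\partial c_0=1\qquad\text{and}\qquad
\partial c_k=t_kc_{k-1}\quad\text{for }1\leq k\leq N.\]
The chain maps of barycentric subdivisions and of equivariant simplicial
maps commute with $G$ and are the identity on $C_{-1}$. So they carry
generalized $N$--spheres to generalized $N$--spheres.

\section{The proof of the lower bound}\label{sec-proof}
The following two lemmas are all that we need in place of Volovikov's
Lemma.

\begin{lem}\label{lem-jordan}
Let $\Ya$ be a fixed point free $G$--complex and $n\geq0$. Then on
$C_n(\Ya)$ we have $\ker t_k=\im t_{k-1}$ for all $k$.
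\end{lem}

\begin{proof}
The space $C_n(\Ya)$ is a direct sum over the orbits of $n$--simplices,
so we may restrict to the span of the orbit of one simplex $\tau$. The
stabilizer of $\tau$ is a proper subspace of $G$, hence some non--zero
linear form $\chi:G\to\Z_p$ vanishes on it. Let $D$ be the diagonal
operator that multiplies the simplex $h\tau$, with either orientation, by
$\chi(h)$. Then $D[g]-[g]D=\chi(g)[g]$, and therefore
\[Dt-tD=u,\qquad\text{where } u:=\sum\nolimits_j\xi_j\chi(e_j)[e_j].\]
By (\ref{frob}), $u^p$ is the scalar $(\sum_j\xi_j\chi(e_j))^p$. It is
non--zero because the $\xi_j$ are independent over $\Z_p$. Thus $u$ is
invertible, and since it commutes with $t$, the operator $E:=u^{-1}D$
satisfies $Et-tE=1$.

Now bring $t$ into Jordan form. As $t^p=0$, each block $J$ is nilpotent
of some size $m\leq p$. The corresponding diagonal block $E'$ of $E$
satisfies $E'J-JE'=I_m$. Taking traces gives $m=0$ in $\F_q$, so $m=p$.
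For a nilpotent Jordan block of size $p$ we have $\ker J=\im J^{p-1}$ and
$\ker J^{p-1}=\im J$.
\end{proof}

\begin{lem}\label{lem-descent}
A fixed point free $G$--complex $\Ya$ of dimension less than $N$ contains
no generalized $N$--sphere.
\end{lem}

\begin{proof}
Suppose $c_0,\ldots,c_N$ is one. For $k=N,N-1,\ldots,0$ we find chains
$b_k\in C_k(\Ya)$ with
\[c_k=t_kb_k+\partial b_{k+1}.\]
Since $c_N\in C_N(\Ya)=0$, we can start with $b_N=0$ and $b_{N+1}=0$. If
the equation holds for some $k\geq1$, then applying $\partial$ gives
$t_k(c_{k-1}-\partial b_k)=0$, and Lemma~\ref{lem-jordan} provides
$b_{k-1}$. For $k=0$, applying $\partial$ gives the contradiction
$1=t_0\,\partial b_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} and of the bound (\ref{better})]
\emph{Step 1: Partitions as simplices.} Number the vertices of $\sigma^N$
by $0,\ldots,N$. Let $\Ka$ be the complex on $\{0,\ldots,N\}\times G$
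whose simplices have at most one vertex in each row $\{k\}\times G$. We
identify $x\in G^{N+1}$ with the maximal simplex
$\{(0,x_0),\ldots,(N,x_N)\}$. It encodes the ordered partition with parts
$F_g:=\{k\mid x_k=g\}$, $g\in G$. The group acts on $\Ka$ by
$h(k,g):=(k,g+h)$. No $h\neq0$ maps a non--empty simplex to itself, so
the action on $\|\Ka\|$ is free.

For a point $z\in\|\Ka\|$ with barycentric coordinates $z_{k,g}$ put
\[\lambda_g:=\sum\nolimits_k z_{k,g},\qquad
y_g:=\frac{(z_{0,g},\ldots,z_{N,g})}{\lambda_g},\qquad
\Phi_g(z):=\lambda_g\cdot(1,f(y_g))\in\R^{d+1},\]
with $\Phi_g(z):=0$ if $\lambda_g=0$. The maps $\Phi_g$ are continuous
because $f$ is bounded, and $\Phi_{g+h}(hz)=\Phi_g(z)$. Call a maximal
simplex \emph{good} if it contains a point $z$ at which all $\Phi_g(z)$
are equal. At such a point all $\lambda_g$ are $1/q$, and the points
$y_g\in\|F_g\|$ have the same image under $f$. So a good simplex encodes
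a Tverberg partition. The set $T\subseteq G^{N+1}$ of good simplices is
$G$--invariant, and so is
\[S:=\{x\in G^{N+1}\mid x_{k-1}-x_k\in A_k\text{ for }1\leq k\leq N\}.\]
We claim that \emph{$a+S$ contains a good simplex for every
$a\in G^{N+1}$}. Fix $a$, and let $\La\subseteq\Ka$ be the $G$--complex
whose maximal simplices are the elements of $a+S$.

\smallskip
\emph{Step 2: A generalized $N$--sphere in $\La$.} Let $v_k:=(k,a_k)$,
and define
\[c_0:=v_0,\qquad c_k:=v_k*(t_kc_{k-1}).\]
By induction, every simplex of $c_k$ has the form
$\{(j,a_j+x_j)\mid 0\leq j\leq k\}$ with $x_k=0$ and $x_{j-1}-x_j\in A_j$
for $1\leq j\leq k$. Indeed, moving a simplex of $c_{k-1}$ by $g\in A_k$
keeps its differences and turns $x_{k-1}=0$ into $x_{k-1}=g$. Continuing
$(x_0,\ldots,x_k)$ by zeros gives an element of $S$, so $c_k$ is a chain
of $\La$. Also by induction, the boundary of $t_kc_{k-1}$ is
$t_kt_{k-1}c_{k-2}=0$ for $k\geq2$, and it is $t_1\partial c_0=0$ for
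$k=1$. So the cone formula gives $\partial c_k=t_kc_{k-1}$.

\smallskip
\emph{Step 3: Proof of the claim.} Suppose that $\La$ has no good
simplex. For $1\leq i\leq d+1$ and $g\in G$ let $U_{i,g}$ be the set of
all $z\in\|\La\|$ at which the $i$--th coordinate of
$\Phi_g(z)-\frac1q\sum_h\Phi_h(z)$ is positive. By our assumption these
open sets cover $\|\La\|$. They satisfy $hU_{i,g}=U_{i,g+h}$ and
$\bigcap_{g}U_{i,g}=\emptyset$ for each $i$.

By the Lebesgue number lemma, $\La$ has an iterated barycentric
subdivision $\La'$ in which the closed star of each vertex lies in some
$U_{i,g}$. Label the vertex with such a pair $(i,g)$. As the action is
free, we can do so equivariantly, by choosing the label of one vertex in
each orbit. A simplex of $\La'$ lies in $U_{i,g}$ for each of its labels
$(i,g)$, so its labels contain no full row $\{i\}\times G$.

The labelling is therefore an equivariant simplicial map $\La'\to\Ya$,
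where $\Ya$ consists of all subsets of $\{1,\ldots,d+1\}\times G$ that
contain no full row. This complex is fixed point free, since an invariant
set of vertices is a union of rows. Its simplices have at most
$(d+1)(q-1)=N$ vertices, so $\dim\Ya<N$. But subdivision and labelling
carry $c_0,\ldots,c_N$ to a generalized $N$--sphere in $\Ya$. This
contradicts Lemma~\ref{lem-descent}.

\smallskip
\emph{Step 4: Counting.} There are exactly $|S|\cdot|T|$ pairs
$(a,x)\in G^{N+1}\times S$ with $a+x\in T$. By the claim, each of the
$q^{N+1}$ sets $a+S$ contains a good simplex, and hence a whole orbit of
$q$ good simplices. So $|S|\cdot|T|\geq q^{N+2}$. Since
$|S|=q\prod_{k=1}^N|A_k|$, we obtain
\[|T|\geq q\prod_{k=1}^N\frac{q}{|A_k|}
=q\left(\frac{q}{r+1}\right)^{\lceil N/2\rceil}
\left(\frac{q}{s}\right)^{\lfloor N/2\rfloor}.\]
A Tverberg partition is encoded by $q!$ maximal simplices. Dividing by
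$q!$ gives (\ref{better}), and Theorem~\ref{thm-main} follows because
$s\leq q$.
\end{proof}

\section{On the number of fair splittings}\label{sec-necklace}
As in \cite{vz93} and \cite{hel07}, the argument also applies to
necklaces. A \emph{necklace} is given by atomless Borel probability
measures $\mu_1,\ldots,\mu_d$ on $[0,1]$. A \emph{fair splitting} cuts
$[0,1]$ into intervals and hands them to $q$ labelled thieves so that each
thief receives $1/q$ of each measure. The necklace is \emph{generic} if
every fair splitting needs at least $d(q-1)$ cuts. Without its last
factor, the following bound is due to Hell \cite{hel07}.

\begin{thm}\label{thm-necklace}
Let $q=p^r$ be a prime power and $n:=d(q-1)$. A generic necklace with $d$
measures has at least
\[q\left(\frac{q}{r+1}\right)^{\lceil n/2\rceil}
\left(\frac{q}{s}\right)^{\lfloor n/2\rfloor}\]
fair splittings with $n$ cuts among $q$ thieves.
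\end{thm}

\begin{proof}
Label the thieves by $G$, and form $\Ka$ with the rows $0,\ldots,n$. A
point $z$ of the maximal simplex $x$ cuts $[0,1]$ into consecutive
intervals of lengths $z_{0,x_0},\ldots,z_{n,x_n}$ and hands interval
number $k$ to thief $x_k$. Let $\Phi_g(z)\in\R^d$ list the measures that
thief $g$ receives. These maps are continuous and satisfy
$\Phi_{g+h}(hz)=\Phi_g(z)$. Steps 2--4 use no other property of the
$\Phi_g$, so they apply with $d$ and $n$ in place of $d+1$ and $N$. Hence
at least the stated number of maximal simplices contain a fair splitting.
For a generic necklace all $n+1$ intervals of such a splitting have
positive length. The splitting therefore determines its simplex, and
different simplices give different splittings.
\end{proof}

\end{document}
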